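\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\s}{\mathbf{s}}
\newcommand{\n}{\mathbf{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Wilf Classification for Words and 01-Fillings of Moon Polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two patterns are strongly equivalent if they are avoided by equally many
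rearrangements of every multiset. We determine the strong equivalence classes
of permutation patterns of every length. Two patterns are equivalent exactly
when they are related by reversal and by the Backelin--West--Xin operation of
reversing a monotone block in a corner. Words are 01-fillings of rectangles,
and we deduce the corresponding classification for fillings of Ferrers
diagrams, stack polyominoes and moon polyominoes with given column sums and
empty rows. In particular, north-east and south-east chains of equal length are
the only distinct patterns that are equally restrictive on all moon
polyominoes. The proof uses the generating function of the words on $k+1$
letters that avoid a pattern of length $k$. Sending the weights of most letters
to infinity reduces it to series in at most five letters, and these allow the
class of the pattern to be recovered by induction on $k$.
\end{abstract}

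\section{Introduction}\label{S:intro}

Fix a sequence $\s=(s_1,\dots,s_m)$ of nonnegative integers, and consider the
words of \emph{content} $\s$, in which the letter $i$ appears $s_i$ times. A
\emph{pattern} of length $k$ is a permutation $\sigma$ of $[k]=\{1,\dots,k\}$.
A word \emph{contains} $\sigma$ if it has a subsequence of $k$ distinct letters
in the same relative order as the entries of $\sigma$, and otherwise it
\emph{avoids} $\sigma$. Let $W_\s(\sigma)$ be the set of words of content $\s$
that avoid $\sigma$. In the terminology of Jel\'inek and Mansour~\cite{JM}, the
patterns $\sigma$ and $\tau$ are \emph{strongly equivalent} if
\begin{equation}\label{strong}
|W_\s(\sigma)|=|W_\s(\tau)|\qquad\text{for all }\s .
\end{equation}
Restricting \eqref{strong} to $\s=(1,\dots,1)$ gives the classical notion of
Wilf-equivalence. All six patterns of length three are strongly
equivalent~\cite{AAAHH,SW}. Pattern avoidance in words was taken up by
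Burstein~\cite{Bu}, and the Wilf classes for words over a finite alphabet were
determined in~\cite{JM} for patterns of length at most six. For permutations
the classes were determined up to length seven in~\cite{StW}. We know of no
classification, for words or for permutations, that covers all lengths.

The known infinite families of equivalences come from fillings of polyominoes.
Backelin, West and Xin~\cite{BWX} showed that $12\cdots j$ and $j\cdots21$ are
avoided by equally many full rook placements on any Ferrers diagram. They
concluded that a pattern beginning with $12\cdots j$ keeps its Wilf class when
this block is reversed. Their theorem was carried over to fillings with
prescribed row and column sums by Krattenthaler~\cite{Kr} and de
Mier~\cite{dM}, to moon polyominoes by Rubey~\cite{Ru}, and to words
in~\cite{JM}. Stankova and West~\cite{StW} found a second family for
permutations, based on $231$ and $312$. Guo, Krattenthaler and Zhang~\cite{GKZ}
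obtained a version of it for words, in which patterns with repeated letters are
forbidden as well. On the set $\n(\M,\s;A)$ of fillings of a moon polyomino
$\M$ with column sums $\s$ and empty rows $A$, Kasraoui~\cite{Ka} proved that
the numbers of occurrences of $12$ and $21$ have the same distribution. Chen,
Poznanovi\'c, Yan and Yang~\cite{CPYY} constructed a major index with this
distribution too, and observed that the distribution does not depend on the
order of the columns. These results leave open whether any other patterns
behave in the same way.

We answer this question for patterns of all lengths. Our main result,
Theorem~\ref{main}, says that \emph{reversal of the whole pattern and reversal
of a monotone block in a corner generate all strong equivalences}. The new part
is that no further equivalences exist. In Section~\ref{S:def} we define
equivalence on fillings and attach a normal form to each pattern. In
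Section~\ref{S:special} we extract from the numbers $|W_\s(\sigma)|$ a family
of series $G_S(\sigma)$, one for each set $S$ of letters, and evaluate them for
a few small sets. Section~\ref{S:main} shows that these series determine the
normal form. It also counts the classes and identifies the patterns for which
$|W_\s(\sigma)|$ is symmetric in $\s$. In Section~\ref{S:moon} we pass from
rectangles to Ferrers diagrams and moon polyominoes, and prove converses to the
theorems of Rubey and Kasraoui. Our method needs words with repeated letters,
so it does not settle the Wilf classification for permutations. We also do not
treat patterns that themselves have repeated letters.

\section{Equivalence of patterns on fillings of moon polyominoes}\label{S:def}

A \emph{moon polyomino} is a finite set of cells of the square grid in which
every row and every column is an interval, and in which, of any two columns,
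one meets all the rows met by the other. It is a \emph{top-aligned stack
polyomino} if all columns start in the same row, a \emph{left-aligned stack
polyomino} if all rows start in the same column, and a \emph{Ferrers diagram}
if both hold. Rows are numbered downwards and columns from left to right. As
in~\cite{Ka,CPYY}, we write $\n(\M,\s;A)$ for the set of 01-fillings of $\M$
with $s_i$ ones in column $i$, no 1 in the rows belonging to $A$, and exactly
one 1 in each other row.

An \emph{occurrence} of a pattern $\sigma$ of length $k$ in a filling is a set
of $k$ 1-cells in distinct columns with two properties. Their column numbers,
read from top to bottom, are in the same relative order as the entries of
$\sigma$, and the rectangle they span lies in $\M$. Occurrences of
$\delta_k=k\cdots21$ are the north-east chains of length $k$, and occurrences
of $\iota_k=12\cdots k$ are the south-east chains. Let $f_\sigma(\M,\s;A)$ be
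the number of fillings in $\n(\M,\s;A)$ with no occurrence of $\sigma$.

\begin{definition}
The patterns $\sigma$ and $\tau$ are \emph{equivalent} on a family of moon
polyominoes if $f_\sigma(\M,\s;A)=f_\tau(\M,\s;A)$ for every $\M$ in the family
and all $\s$ and $A$.
\end{definition}

Listing the columns of the 1-cells from top to bottom turns a filling of a
rectangle into a word. Thus equivalence on rectangles is strong equivalence.
Patterns of different lengths are clearly never strongly equivalent. We shall
use the following special case of \cite[Theorem 5.3]{Ru}.

\begin{theorem}[Rubey]\label{rubey}
The number $f_{\delta_k}(\M,\s;A)$ is unchanged when the columns of $\M$ and
the entries of $\s$ are permuted in the same way, provided that the new shape
is a moon polyomino.
\end{theorem}

Reflection in a vertical line is such a permutation, and it exchanges the two
kinds of chains. Hence $\iota_k$ and $\delta_k$ are equivalent on moon
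polyominoes.

The \emph{direct sum} $\alpha\oplus\rho$ of two patterns consists of $\alpha$
followed by a copy of $\rho$ shifted above the entries of $\alpha$. Every
pattern is uniquely a direct sum of indecomposable patterns, its
\emph{components}. The next lemma is due to Backelin, West and Xin~\cite{BWX}
for rook placements, and appears in \cite{dM,JM} for more general fillings. We
recall its proof.

\begin{lemma}\label{block}
If $\alpha$ and $\beta$ are equivalent on Ferrers diagrams, then so are
$\alpha\oplus\rho$ and $\beta\oplus\rho$, for every pattern $\rho$.
\end{lemma}

\begin{proof}
Given a filling of a Ferrers diagram, call a cell white if some occurrence of
$\rho$ lies strictly below it and strictly to its right. The white cells form a
Ferrers diagram $\F'$. The filling contains $\alpha\oplus\rho$ if and only if
its restriction to $\F'$ contains $\alpha$, and likewise for $\beta$.

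Among the occurrences that make a given cell white, one whose top row is as low
as possible uses no white cell. Also, no cell to the south-east of a non-white
cell is white. Therefore $\F'$ is unchanged when the filling is altered inside
$\F'$. Group the fillings according to $\F'$ and their entries outside $\F'$.
Within a group, the restriction to $\F'$ runs through a set $\n(\F',\s';A')$,
and the hypothesis applies to this set.
\end{proof}

We write $\sigma^r$ for $\sigma$ read backwards, and $\sigma^c$ for the result
of replacing each entry $i$ by $k+1-i$. The notation $i\prec j$ means that the
entry $i$ stands to the left of the entry $j$ in the pattern under discussion.
A pattern of length at least two is \emph{oriented} if its smallest entry
precedes its largest.

\begin{definition}\label{normal}
The \emph{normal form} $N(\sigma)$ is obtained in two steps. First replace
$\sigma$ by $\sigma^r$ if $\sigma$ is not oriented. Then reverse the first
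component if it is decreasing, and reverse the last component if it is
decreasing. We call $\sigma$ \emph{nearly monotone} if $N(\sigma)$ is
increasing.
\end{definition}

\begin{example}
The pattern $32156487$ has components $321$, $231$, $21$, and normal form
$12356478$. The nearly monotone patterns of length at least two are the
patterns $\delta_a\oplus\iota_b\oplus\delta_c$ with $a,c\ge1$ and $b\ge0$,
together with their reverses. They include all patterns of length two or three.
\end{example}

\begin{proposition}\label{known}
Every pattern is strongly equivalent to its normal form.
\end{proposition}

\begin{proof}
Reading words backwards shows that $\sigma$ and $\sigma^r$ are strongly
equivalent. Theorem~\ref{rubey} and Lemma~\ref{block} allow a decreasing first
component to be reversed. Reversing the order of the alphabet shows that
\eqref{strong} for $\sigma,\tau$ implies \eqref{strong} for $\sigma^c,\tau^c$.
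So the operation $\sigma\mapsto\sigma^{rc}$ respects strong equivalence, and it
exchanges the roles of the first and last components.
\end{proof}

We need to know how patterns with the same normal form can differ. Let $\sigma$
be oriented. Define $a(\sigma)$ to be the length of its first component if that
component is decreasing, and $1$ otherwise. Define $c(\sigma)$ in the same way
from the last component. The $a(\sigma)$ smallest entries form the \emph{low
block} of $\sigma$, and the $c(\sigma)$ largest form its \emph{high block}.
These blocks are disjoint. If $\Inv(\sigma)$ denotes the set of pairs of
entries that appear in decreasing order, then
\begin{equation}\label{inv}
\Inv(\sigma)=\Inv(N(\sigma))\ \sqcup\ \binom{\text{low block}}{2}\ \sqcup\
\binom{\text{high block}}{2}.
\end{equation}

\begin{lemma}\label{rigid}
Let $\pi$ and $\pi'$ be patterns of length $n\ge3$ with $N(\pi)=N(\pi')$, and
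suppose that $\pi$ is not oriented.
\begin{itemize}
\item[(a)] If $1\prec n-1$ in both, then $\pi'=\pi$ or $\pi=n\,1\,2\cdots(n-1)$.
\item[(b)] If $2\prec n$ in both, then $\pi'=\pi$ or $\pi=2\,3\cdots n\,1$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) we have $n-1\prec1\prec n$ in $\pi^r$, so the first component of $\pi^r$
contains $1,\dots,n-1$. If this component is decreasing, then
$\pi=n\,1\,2\cdots(n-1)$. Otherwise $N(\pi)=\pi^r$. Since $\pi^r$ neither
begins with $12$ nor ends with $(n-1)n$, no other oriented pattern has this
normal form. So $\pi'$ is $\pi$ or $\pi^r$, and the condition $1\prec n-1$
excludes $\pi^r$. Part (b) is part (a) applied to $\pi^{rc}$ and $(\pi')^{rc}$.
\end{proof}

\section{The series $G_S(\sigma)$ for special alphabets $S$}\label{S:special}

Let $\U$ be a finite nonempty set of words over a finite alphabet. A word
\emph{misses} $\U$ if it has no member of $\U$ as a subsequence. Give each
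letter $y$ a weight $x_y>0$, let $X$ be the sum of the weights, and for $z>0$
put
\[
G(\U)=\sum_{w_1\cdots w_n\text{ misses }\U}
\frac{x_{w_1}\cdots x_{w_n}}{(z+X)^{n+1}}.
\]
At $z=1-X$ this is the ordinary generating function by content, and by
homogeneity each of the two series determines the other. We have
$0\le G(\U)\le1/z$, with $G(\U)=0$ if the empty word belongs to $\U$. The
series does not change if all members of $\U$ are reversed, or if we discard a
member that has another member as a subsequence.

Let $\U/y$ be obtained from $\U$ by deleting the first letter of each member
that starts with $y$. Suppose that the members of $\U$ are nonempty, and let
$I$ be the set of their first letters. Sorting words by their first letter, as
in the automata of Br\"and\'en and Mansour~\cite{BM}, gives
\begin{equation}\label{rec}
G(\U)=\frac{1+\sum_{y\in I}x_y\,G(\U/y)}{z+\sum_{y\in I}x_y}.
\end{equation}
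It follows that $G(\U)$ is a rational function, and that it involves only the
weights of letters appearing in $\U$. The following limit lets us remove
letters.

\begin{lemma}\label{limit}
Let $\U\setminus e$ be obtained by erasing the letter $e$ from all members of
$\U$. Then $G(\U)\to G(\U\setminus e)$ as $x_e\to\infty$.
\end{lemma}

\begin{proof}
We use induction on the total length of the members. If one of them is empty,
both sides vanish. If $e\in I$, then \eqref{rec} and the bound $G\le1/z$ give
$G(\U)-G(\U/e)\to0$, and $(\U/e)\setminus e=\U\setminus e$. If $e\notin I$,
then $\U\setminus e$ has the same first letters as $\U$, and
$(\U/y)\setminus e=(\U\setminus e)/y$ for $y\in I$. In this case we pass to the
limit in \eqref{rec}.
\end{proof}

Now let $\sigma$ have length $k$. For $j\in[k+1]$, add 1 to each entry of
$\sigma$ that is at least $j$, and call the result $\sigma^{(j)}$. In this word
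a letter $y<j$ takes the place of the entry $y$, and a letter $y>j$ takes the
place of the entry $y-1$. A word over $[k+1]$ avoids $\sigma$ exactly when it
misses $\{\sigma^{(1)},\dots,\sigma^{(k+1)}\}$. For a nonempty set
$S\subseteq[k+1]$, let $w|_S$ be the word $w$ with the letters outside $S$
erased, and define
\[
\U_S(\sigma)=\{\sigma^{(j)}|_S:\ j\in S\},\qquad G_S(\sigma)=G(\U_S(\sigma)).
\]
For patterns of length $k$ we write $\sigma\simeq\tau$ if
$G_{[k+1]}(\sigma)=G_{[k+1]}(\tau)$. This says that \eqref{strong} holds for
all $\s=(s_1,\dots,s_{k+1})$. The relation $\simeq$ is preserved when both
patterns are replaced by their images under $rc$.

\begin{proposition}\label{restrict}
The series $G_S(\sigma)$ is obtained from $G_{[k+1]}(\sigma)$ by sending the
weights of the letters outside $S$ to infinity, one at a time. Consequently,
$\sigma\simeq\tau$ implies $G_S(\sigma)=G_S(\tau)$ for all $S$.
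\end{proposition}

\begin{proof}
By Lemma~\ref{limit}, the limit is $G(\{\sigma^{(j)}|_S: j\in[k+1]\})$. Given
$j\notin S$, choose $j'\in S$ so that no element of $S$ lies strictly between
$j$ and $j'$. Erasing $j'$ from $\sigma^{(j)}|_S$ gives $\sigma^{(j')}|_S$, so
$\sigma^{(j)}|_S$ may be discarded.
\end{proof}

Put $\Phi_m=G_{[m+1]}(\iota_m)$. By Theorem~\ref{rubey}, $\Phi_m$ is symmetric
in the weights. Hence, for \emph{any} ordering of $m+1$ letters, the set of its
subsequences of length $m$ has series $\Phi_m$.

\subsection{When $S$ is an interval}

Let $\sigma^-$ be $\sigma$ with the entry $k$ deleted, and let $\sigma^+$ be
$\sigma$ with the entry 1 deleted. We regard $\sigma^+$ as a pattern but keep
the names $2,\dots,k$ for its entries. The sets $S=\{1,\dots,k\}$ and
$S=\{2,\dots,k+1\}$ give the full series of $\sigma^-$ and $\sigma^+$. Thus
\begin{equation}\label{hered}
\sigma\simeq\tau\quad\Longrightarrow\quad
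\sigma^-\simeq\tau^-\ \text{ and }\ \sigma^+\simeq\tau^+ .
\end{equation}

\subsection{When $S$ has three letters}

Let $B(\sigma)$ be the set of all $b$ with $3\le b\le k-1$ such that the
entries $b-1,\,k,\,1,\,b$ appear in $\sigma$ in this order or in the opposite
order. These are special cases of the configurations forbidden in Baxter
permutations. Note that $B(\sigma)$ is empty if $\sigma$ begins or ends with
$1$ or $k$.

\begin{proposition}\label{three}
If $\sigma\simeq\tau$, then $B(\sigma)=B(\tau)$.
\end{proposition}

\begin{proof}
Take $S=\{1,b,k+1\}$. The three members of $\U_S(\sigma)$ have length two, so
they are the arcs of a tournament on $S$. The letters $b,k+1$ are ordered like
the entries $b-1,k$. The letters $1,k+1$ are ordered like the entries $1,k$,
and the letters $1,b$ like the entries $1,b$. So the tournament is cyclic
exactly when $b\in B(\sigma)$. The number of permutations of $S$ that miss
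$\U_S(\sigma)$ is 0 for a cyclic tournament and 1 for a transitive one, and
$G_S(\sigma)$ determines this number.
\end{proof}

\subsection{When $S$ has four letters}

Write $\br{pq}=z+x_p+x_q$. We record two consequences of \eqref{rec}. Let
$u=u_1\cdots u_m$, let $y$ be a letter that occurs neither in $u$ nor in the
set of words $\T$, and let $y\T=\{yt:t\in\T\}$. Then
\begin{equation}\label{comb}
G(\{u\}\cup y\T)=\sum_{i=0}^{m-1}
\frac{x_{u_1}\cdots x_{u_i}\,(1+x_yH_i)}{\br{yu_1}\cdots\br{yu_{i+1}}},
\qquad H_i=G(\T\cup\{u_{i+1}\cdots u_m\}).
\end{equation}
If the letter $e$ does not occur in the word $v=v_1\cdots v_n$, then
\begin{equation}\label{single}
G(\{e,v\})=\frac1{z+x_e}\Bigl(1-\prod_{i=1}^n\frac{x_{v_i}}{\br{ev_i}}\Bigr),
\end{equation}
which does not depend on the order of the letters of $v$.

For distinct $p,q\in[4]$ define
\[
D_{pq}=\frac{x_1x_2x_3x_4\,\br{pq}}{\prod_{1\le i<j\le4}\br{ij}}.
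\]
These functions are nonzero, and different pairs $\{p,q\}$ give different
functions.

\begin{lemma}\label{fourlemma}
Let $\{y,u_1,u_2,u_3\}=[4]$, and let $\T$ be the set of subsequences of length
two of some ordering of $u_1,u_2,u_3$. Suppose that $u=u_1u_2u_3$ has a member
of $\T$ as a subsequence. Then
\[
G(\{u\}\cup y\T)=
\begin{cases}
\Phi_3, & \text{if } u_2u_3\in\T,\\
\Phi_3-D_{yu_3}, & \text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
If the ordering is $u$ itself, then $\{u\}\cup y\T$ consists of the
subsequences of length three of $yu$, and its series is $\Phi_3$. We compare a
general ordering with this one by means of \eqref{comb}. By hypothesis
$H_0=G(\T)=\Phi_2$, and by \eqref{single} the series $H_2$ does not depend on
the ordering. If $u_2u_3\in\T$, then $H_1=\Phi_2$ as well, and we are done.

Otherwise $u_3u_2\in\T$. The words on $u_1,u_2,u_3$ that miss $\T$ are those
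sorted opposite to the given ordering. Such a word has $u_2u_3$ as a
subsequence exactly when it uses both letters. The sorted words that use both
have ordinary generating function $x_{u_2}x_{u_3}/\prod_i(1-x_{u_i})$, so
\[
\Phi_2-H_1=\frac{x_{u_2}x_{u_3}}{\br{u_1u_2}\br{u_1u_3}\br{u_2u_3}}.
\]
The coefficient of $H_1$ in \eqref{comb} is $x_yx_{u_1}/(\br{yu_1}\br{yu_2})$,
and the product of these two expressions is $D_{yu_3}$.
\end{proof}

For $2\le b\le k-1$ take $S=\{1,b,b+1,k+1\}$, rename its letters $1,2,3,4$ in
increasing order, and put
\[
\Delta_b(\sigma)=G_S(\sigma)-\Phi_3 .
\]
Then $\Delta_b(\sigma^r)=\Delta_b(\sigma)$, and $\sigma\simeq\tau$ implies
$\Delta_b(\sigma)=\Delta_b(\tau)$. The four members of $\U_S(\sigma)$ are as
follows.
\[
\begin{array}{l|cccc}
\text{letters used} & 2,3,4 & 1,3,4 & 1,2,4 & 1,2,3\\ \hline
\text{ordered like the entries} & b-1,\,b,\,k & 1,\,b,\,k & 1,\,b,\,k & 1,\,b,\,b+1
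\end{array}
\]

\begin{proposition}\label{four}
Let $k\ge4$.
\begin{itemize}
\item[(a)] Consider the order in which the entries $1,2,3,k$ appear in
$\sigma$. If $1$ comes first or last, or if the order is $k123$, then
$\Delta_2(\sigma)=0$. If the order is $k132$ or $231k$, then
$\Delta_2(\sigma)=-D_{24}$. If it is $k213$, then $\Delta_2(\sigma)=-D_{34}$.
\item[(b)] If $v$ is a non-monotone ordering of $2,\dots,k-1$, then
$1\,k\,v\not\simeq k\,1\,v$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Suppose that 1 comes first. The last three members in the table then form a
set $1\T$. In the tournament $\T$ the letter 4 is a source or a sink, so $\T$
is transitive. The remaining member is the letter 2 followed by the member of
$\T$ on the letters $3,4$. Lemma~\ref{fourlemma} gives $\Delta_2=0$. The orders
$k123$, $k132$ and $k213$ give, respectively, the sets
\[
\{123\}\cup4\{23,13,12\},\qquad
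\{132\}\cup4\{23,13,12\},\qquad
\{213\}\cup4\{32,31,21\},
\]
and the lemma applies to each. The other orders follow by reversal.

(b) Choose $b$ with $3\le b\le k-2$ such that exactly one of $\{b-1,b\}$ and
$\{b,b+1\}$ is an inversion of $v$. For a suitable choice of $pq\in\{23,32\}$,
the sets belonging to $1\,k\,v$ and $k\,1\,v$ are
\[
\{4pq\}\cup1\{43,42,qp\}\qquad\text{and}\qquad\{1qp\}\cup4\{13,12,pq\}.
\]
By the lemma, $\Delta_b$ equals $-D_{1q}$ for the first pattern and $-D_{4p}$
for the second.
\end{proof}

\subsection{When $S$ has five letters}

Only one pattern of each length requires a fifth letter.

\begin{proposition}\label{five}
Let $k\ge4$, $\sigma=1\,(k-1)\cdots3\,2\,k$ and $S=\{1,2,3,k,k+1\}$. Then
$G_S(\sigma)$ is not symmetric in the weights. In particular,
$\sigma\not\simeq\iota_k$.
\end{proposition}

\begin{proof}
Rename the letters of $S$ as $1,\dots,5$. Then
\[
\U_S(\sigma)=\{2435\}\cup1\T,\qquad \T=\{435,425,325,324\}.
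\]
Replacing $\T$ by $\T'=\{435,235,245,243\}$ gives the subsequences of length
four of $12435$, whose series is $\Phi_4$. Let $H_i$ and $H_i'$ be the series
in \eqref{comb} for $\T$ and $\T'$.

The words over $\{2,3,4,5\}$ that miss $\T$ are those avoiding the pattern
$213$. So $G(\T)=\Phi_3=G(\T')$ by Proposition~\ref{known}. Since $435$ belongs
to both sets, $H_0=H_1=H_0'=H_1'=\Phi_3$. Formula \eqref{single} gives
$H_3=G(\{5,324\})=G(\{5,243\})=H_3'$. Finally,
\[
H_2=G(\{35,425,324\}),\qquad H_2'=G(\{35,245,243\}).
\]
Twelve permutations of $\{2,3,4,5\}$ have 5 before 3. The first set excludes
two of them, $4253$ and $5324$. The second excludes three, namely $2453$,
$2543$ and $5243$. Hence $H_2\ne H_2'$, and
\[
G_S(\sigma)-\Phi_4=\frac{x_1x_2x_4\,(H_2-H_2')}{\br{12}\br{13}\br{14}}.
\]
The factor $H_2-H_2'$ does not involve $x_1$. So the right-hand side has a pole
along $\br{12}=0$ and none along $\br{15}=0$, and it is not symmetric. The last
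assertion follows because $G_S(\iota_k)=\Phi_4$.
\end{proof}

\section{The classification for rectangles}\label{S:main}

We now come to the converse of Proposition~\ref{known}.

\begin{theorem}\label{main}
For patterns $\sigma$ and $\tau$ of length $k\ge2$, the following are
equivalent.
\begin{itemize}
\item[(i)] $|W_\s(\sigma)|=|W_\s(\tau)|$ for all $\s$.
\item[(ii)] $|W_\s(\sigma)|=|W_\s(\tau)|$ for all $\s=(s_1,\dots,s_{k+1})$.
\item[(iii)] $N(\sigma)=N(\tau)$.
\end{itemize}
\end{theorem}

Before the proof we give an example and count the classes.

\begin{example}
The normal forms of length four are
\[
1234,\quad1324,\quad1342,\quad1423,\quad2314,\quad3124,\quad3142 .
\]
The first class has twelve members, and each other class consists of a pattern
and its reverse. Stankova's Wilf-equivalence of $1342$ and $2413$~\cite{St} is
therefore not a strong equivalence. Nor is the Stankova--West equivalence of
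$231\oplus\rho$ and $312\oplus\rho$, for any nonempty $\rho$.
\end{example}

\begin{corollary}
For $k\ge2$, the number of strong equivalence classes of patterns of length $k$
is
\[
\frac{k!}{2}-2\sum_{j=1}^{k-2}j!+\sum_{j=0}^{k-4}(k-3-j)\,j! .
\]
For $k=3,\dots,7$ these numbers are $1,\,7,\,45,\,301,\,2231$.
\end{corollary}

\begin{proof}
The normal forms are the oriented patterns with $a(\sigma)=c(\sigma)=1$. There
are $k!/2$ oriented patterns. For $2\le a<k$, exactly $(k-a)!$ of them have
$a(\sigma)=a$, and the same count holds for the last component. For $a,c\ge2$
with $a+c\le k$, exactly $(k-a-c)!$ have $a(\sigma)=a$ and $c(\sigma)=c$. Now
apply inclusion-exclusion.
\end{proof}

The proof of Theorem~\ref{main} is an induction based on \eqref{hered}. The
inductive hypothesis says least when $\sigma^-$ and $\sigma^+$ are both nearly
monotone, so we treat this case first. For $k\ge4$ define
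\begin{align*}
X_1&=2\,3\cdots(k-1)\,1\,k, & X_3&=X_1^{rc}=1\,k\,2\,3\cdots(k-1),\\
X_2&=k\,2\,1\,3\cdots(k-1), & X_4&=X_2^{rc}=2\cdots(k-2)\,k\,(k-1)\,1,\\
X_5&=k\,2\,3\cdots(k-1)\,1, & Y_a&=a\cdots2\,k\,1\,(k-1)\cdots(a+1),
\end{align*}
where $2\le a\le k-2$. Note that $X_5^{rc}=X_5$ and $Y_a^{rc}=Y_{k-a}$.

\begin{lemma}\label{list}
Let $k\ge4$.
\begin{itemize}
\item[(a)] If $\sigma^-$ and $\sigma^+$ are nearly monotone, then either
$\sigma$ is nearly monotone, or $\sigma$ or $\sigma^r$ is one of the patterns
$X_i$, $Y_a$.
\item[(b)] No two of the patterns $\iota_k,X_1,\dots,X_5,Y_2,\dots,Y_{k-2}$ are
related by $\simeq$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Reversing $\sigma$ if necessary, assume that $2\prec k-1$.

Suppose that $\sigma^+$ is not oriented. Lemma~\ref{rigid}(a), with $\pi'$
increasing, gives $\sigma^+=k\,2\,3\cdots(k-1)$. Since $\sigma^-$ is nearly
monotone and its entries $2,\dots,k-1$ increase, the entry 1 is first, second
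or last in $\sigma^-$. Hence $\sigma$ is $X_3$, $X_2$, $X_5$ or the nearly
monotone pattern $k\,1\,2\cdots(k-1)$. If $\sigma^-$ is not oriented, we apply
this argument to $\sigma^{rc}$.

Now let both be oriented, and put $a=a(\sigma^-)$ and $c=c(\sigma^+)$. By
\eqref{inv}, the inversions of each are the pairs inside its two blocks. No
block contains both 2 and $k-1$, so $a,c\le k-2$. Any $p<k-1$ in the high block
of $\sigma^-$ forms an inversion with $k-1$. This inversion of $\sigma^+$ is
not in its low block, so $p$ belongs to the high block of $\sigma^+$. In the
same way, any entry other than 2 in the low block of $\sigma^+$ belongs to the
low block of $\sigma^-$.

Therefore the inversions of $\sigma$, apart from possibly $\{1,k\}$, are the
pairs inside $\{1,\dots,a\}$ and the pairs inside $\{k-c+1,\dots,k\}$. These
two sets are disjoint, since a common element $p$ would give
$k-1\prec p\prec2$. So $\sigma$ either equals
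$\delta_a\oplus\iota_{k-a-c}\oplus\delta_c$, or differs from it only in the
order of 1 and $k$. In the second case 1 and $k$ are adjacent, so $a+c=k$ and
$\sigma=Y_a$.

(b) We have $B(Y_a)=\{a+1\}$, while $B$ is empty for $\iota_k$ and the $X_i$.
By Proposition~\ref{three}, each $Y_a$ is separated from the rest of the list.
Proposition~\ref{four}(a) gives
\[
\Delta_2(X_1)=-D_{24},\qquad\Delta_2(X_2)=-D_{34},
\]
and $\Delta_2=0$ for $\iota_k,X_3,X_4,X_5$, all of which begin or end with 1.
So each of $X_1$ and $X_2$ is separated from the rest. The list is closed under
$rc$, so the same holds for $X_3$ and $X_4$. The remaining pair $\iota_k,X_5$
is separated by Proposition~\ref{five}, applied to $X_5^r$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Proposition~\ref{known} shows that (iii) implies (i), and (i) implies (ii). We
prove by induction on $k$ that $\sigma\simeq\tau$ implies $N(\sigma)=N(\tau)$.
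For $k\le3$ there is only one normal form. Let $k\ge4$ and $\sigma\simeq\tau$.

By Proposition~\ref{known} we may replace each pattern by its normal form, and
then reverse it if necessary so that
\begin{equation}\label{norm1}
2\prec k-1\quad\text{in both $\sigma$ and $\tau$}.
\end{equation}
The reverse of a normal form has $k\prec1$ and so is indecomposable. Hence,
whether or not we reversed,
\begin{equation}\label{norm2}
\text{neither $\sigma$ nor $\tau$ has a decreasing first or last component of
length $2,\dots,k-1$.}
\end{equation}
By \eqref{hered} and the inductive hypothesis,
\[
N(\sigma^-)=N(\tau^-)\qquad\text{and}\qquad N(\sigma^+)=N(\tau^+).
\]
If both of these normal forms are increasing, then Lemma~\ref{list} gives
$N(\sigma)=N(\tau)$. So assume that at least one of them is not increasing. We
shall show that $\sigma=\tau$. Applying $rc$ to both patterns preserves all our
assumptions and exchanges the roles of $\sigma^-$ and $\sigma^+$.

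\medskip
\noindent\emph{Step 1. The patterns $\sigma^-,\tau^-$ are both oriented or are
equal, and the same holds for $\sigma^+,\tau^+$.}

By symmetry assume that $\sigma^-$ is not nearly monotone. The pattern
$2\,3\cdots(k-1)\,1$ is nearly monotone, so Lemma~\ref{rigid}(b) proves the
claim for $\sigma^-,\tau^-$. By Lemma~\ref{rigid}(a), the claim for
$\sigma^+,\tau^+$ can fail only if one of them is $k\,2\,3\cdots(k-1)$ and the
other is oriented. Suppose that $\sigma^+=k\,2\,3\cdots(k-1)$ and that $\tau^+$
is oriented. As $\sigma^-$ is not nearly monotone,
\[
\sigma=k\,2\,3\cdots(b-1)\,1\,b\cdots(k-1)\qquad\text{for some }4\le b\le k-1 .
\]
Thus $B(\sigma)=\emptyset$, and $\Delta_2(\sigma)=0$ by
Proposition~\ref{four}(a).

The pattern $\sigma^-$ is oriented, and its first component
$2\,3\cdots(b-1)\,1$ is not decreasing. So $\tau^-$ begins with the same
component. In particular $b-1\prec b$ in $\tau$, and $b-1$ is not in the high
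block of $\tau^+$. Since $N(\tau^+)$ is increasing, \eqref{inv} gives
$b-1\prec k$ in $\tau$. If $k\prec1$ in $\tau$, then $b\in B(\tau)$, contrary
to Proposition~\ref{three}. If $1\prec k$, then the entries $1,2,3,k$ appear in
$\tau$ in the order $231k$, so $\Delta_2(\tau)\ne0$. This is again a
contradiction.

\medskip
\noindent\emph{Step 2. If $\sigma^-,\tau^-$ are oriented, then
$a(\sigma^-)=a(\tau^-)$. If $\sigma^+,\tau^+$ are oriented, then
$c(\sigma^+)=c(\tau^+)$.}

By symmetry it suffices to prove the first statement. Suppose that
$a=a(\sigma^-)>a(\tau^-)$. Then $2\le a\le k-2$, and $\sigma^-$ begins with
$a\cdots21$. By \eqref{norm2} we have $k\prec1$ in $\sigma$. The common normal
form of $\sigma^-$ and $\tau^-$ begins with $12\cdots a$. So \eqref{inv} shows
that in $\tau$ the entry 1 precedes all of $a,\dots,k-1$. By \eqref{norm1} the
high block of $\tau^-$ does not contain 2, so \eqref{inv} also shows that
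$2\prec a$ in $\tau$ when $a\ge3$.

Suppose first that $2\prec k$ in $\sigma$. Then $a\prec k\prec1\prec a+1$ in
$\sigma$, so $a+1\in B(\sigma)$. But $a+1\notin B(\tau)$, because 1 precedes
both $a$ and $a+1$ in $\tau$. This contradicts Proposition~\ref{three}.

Suppose next that $k\prec2$ in $\sigma$. Then $\sigma^+$ is not oriented, and
$\tau^+=\sigma^+$ by Step~1. If $a\ge3$, the entries 2 and $a$ would be ordered
differently in $\sigma$ and $\tau$, so $a=2$. Thus $\sigma$ begins with
$k\,2\,1$. Since $\tau^-$ begins with 1 and $\tau^+$ begins with $k\,2$, the
pattern $\tau$ begins with $1\,k\,2$ or $k\,1\,2$. Proposition~\ref{four}(a)
gives $\Delta_2(\sigma)\ne0=\Delta_2(\tau)$, a contradiction.

\medskip
\noindent\emph{Step 3. We have $\sigma^-=\tau^-$ and $\sigma^+=\tau^+$.}

Suppose that $\sigma^-\ne\tau^-$. By Steps 1 and 2, both are oriented and they
have the same low block. So their high blocks differ. Let $p$ be the least
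element of the larger high block, so that $2\le p<k-1$. By \eqref{inv}, the
pair $\{p,k-1\}$ is an inversion of exactly one of $\sigma$ and $\tau$.

Hence $\sigma^+\ne\tau^+$. By Steps 1 and 2, these two patterns are oriented
and have the same high block. So by \eqref{inv} the pair $\{p,k-1\}$ lies in
the low block of one of them. That block contains both 2 and $k-1$, contrary to
\eqref{norm1}. Thus $\sigma^-=\tau^-$, and by symmetry $\sigma^+=\tau^+$.

\medskip
\noindent\emph{Step 4. We have $\sigma=\tau$.}

By Step 3, the two patterns agree on every pair of entries except possibly
$\{1,k\}$. If they differ, they are therefore $u\,1\,k\,v$ and $u\,k\,1\,v$,
where $uv$ is an ordering of $2,\dots,k-1$.

If $u$ and $v$ are both nonempty, there is a $b$ such that one of $b-1,b$ lies
in $u$ and the other lies in $v$. This $b$ belongs to exactly one of
$B(\sigma)$ and $B(\tau)$, contrary to Proposition~\ref{three}. Otherwise,
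after reversing both patterns if necessary, we may assume that $u$ is empty. If
$v$ were monotone, then $\sigma^-=1\,v$ and $\sigma^+=k\,v$ would both be
nearly monotone, which we have excluded. So $v$ is not monotone, and
Proposition~\ref{four}(b) contradicts $\sigma\simeq\tau$.
\end{proof}

Savage and Wilf~\cite{SW} proved that $|W_\s(\sigma)|$ is symmetric in $\s$
when $\sigma$ has length three. The same tools show exactly how far this
symmetry extends.

\begin{corollary}\label{symmetric}
The number $|W_\s(\sigma)|$ is invariant under all permutations of the entries
of $\s$ if and only if $\sigma$ is nearly monotone.
\end{corollary}

\begin{proof}
Sufficiency follows from Proposition~\ref{known} and Theorem~\ref{rubey}. For
the converse we show by induction on $k$ that $\sigma$ is nearly monotone
whenever $G_{[k+1]}(\sigma)$ is symmetric. We may take $k\ge4$.

By Proposition~\ref{restrict}, every $G_S(\sigma)$ is symmetric and, up to the
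names of the letters, depends only on $|S|$. So $\sigma^-$ and $\sigma^+$ are
nearly monotone by induction, and Lemma~\ref{list}(a) applies. If $|S|$ is 3 or
4, comparison with the set $\{1,\dots,|S|\}$ shows that $G_S(\sigma)$ is the
series of a pattern of length at most three, namely $\Phi_{|S|-1}$. Hence
$B(\sigma)=\emptyset$ and $\Delta_2(\sigma)=0$. This excludes $Y_a$, $X_1$,
$X_2$ and their reverses. The same argument for $\sigma^{rc}$ excludes $X_3$
and $X_4$, and Proposition~\ref{five} excludes $X_5$.
\end{proof}

\section{The classification for moon polyominoes}\label{S:moon}

Enlarging the family of shapes can only split the classes of
Theorem~\ref{main}. We determine how they split, first for Ferrers diagrams and
then for stack and moon polyominoes. Throughout this section $\sigma$ and
$\tau$ have length $k\ge2$.

\subsection{The case of Ferrers diagrams}

Let $L(\sigma)$ be obtained from $\sigma$ by reversing its first component if
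that component is decreasing. In particular $L(\delta_k)=\iota_k$.

\begin{theorem}\label{ferrers}
The patterns $\sigma$ and $\tau$ are equivalent on Ferrers diagrams if and only
if $L(\sigma)=L(\tau)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{rubey} and Lemma~\ref{block}, every pattern $\sigma$ is
equivalent to $L(\sigma)$ on Ferrers diagrams. Conversely, suppose that
$\sigma$ and $\tau$ are equivalent on Ferrers diagrams. By Lemma~\ref{block},
$\sigma\oplus231$ and $\tau\oplus231$ are equivalent on Ferrers diagrams, and
so on rectangles. Their normal forms are $L(\sigma)\oplus231$ and
$L(\tau)\oplus231$, and these are equal by Theorem~\ref{main}.
\end{proof}

De Mier~\cite{dM} calls two patterns \emph{equirestrictive} if they are avoided
by equally many nonnegative integer fillings of each Ferrers diagram with
prescribed row and column sums. She proved that $\iota_j\oplus\rho$ and
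$\delta_j\oplus\rho$ are equirestrictive. Our fillings are those with all row
sums 0 or 1. So Theorem~\ref{ferrers} shows that her equivalences generate all
equirestrictive pairs of permutation patterns.

We note a consequence of the definition of $L$ for later use:
\begin{equation}\label{decomp}
\text{if $\sigma\ne\tau$ and $L(\sigma)=L(\tau)$, then each of $\sigma,\tau$ is
decomposable or equals $\delta_k$.}
\end{equation}
Indeed, any other pattern is the only one with its value of $L$.

\subsection{The case of stack polyominoes and general moon polyominoes}

\begin{theorem}\label{moon}
For distinct patterns $\sigma$ and $\tau$, the following are equivalent.
\begin{itemize}
\item[(i)] They are equivalent on moon polyominoes.
\item[(ii)] They are equivalent on top-aligned stack polyominoes.
\item[(iii)] They are equivalent on left-aligned stack polyominoes.
\item[(iv)] $\{\sigma,\tau\}=\{\iota_k,\delta_k\}$.
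\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{rubey} shows that (iv) implies (i), and (i) implies (ii) and
(iii). The top-aligned stack polyominoes include the Ferrers diagrams and their
reflections in a vertical line. So (ii) and Theorem~\ref{ferrers} give
$L(\sigma)=L(\tau)$ and $L(\sigma^c)=L(\tau^c)$. A decomposable pattern is
oriented, so $\sigma$ and $\sigma^c$ cannot both be decomposable. By
\eqref{decomp}, one of them is $\delta_k$, and $\sigma$ is monotone. The same
holds for $\tau$, which proves (iv). Starting from (iii), we argue in the same
way with a horizontal line and with $\sigma^r$ in place of $\sigma^c$.
\end{proof}

It follows that Theorem~\ref{rubey} has no analogue for any non-monotone
pattern.

\begin{corollary}
The number $f_\sigma(\M,\s;A)$ is invariant under all permutations of the
columns that carry one moon polyomino to another if and only if $\sigma$ is
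monotone.
\end{corollary}

\begin{proof}
Monotone patterns have this property by Theorem~\ref{rubey}. Conversely,
invariance under reflection in a vertical line makes $\sigma$ and $\sigma^c$
equivalent on moon polyominoes. Since $\sigma\ne\sigma^c$, Theorem~\ref{moon}
applies.
\end{proof}

\subsection{The number of occurrences and the major index}

We finish with two refinements of equivalence. The first asks for the whole
distribution of the number of occurrences, as in Kasraoui's theorem.

\begin{theorem}
Let $\sigma\ne\tau$. The numbers of occurrences of $\sigma$ and of $\tau$ have
the same distribution on $\n(\F,\s;A)$, for every Ferrers diagram $\F$ and all
$\s$ and $A$, if and only if $\{\sigma,\tau\}=\{12,21\}$.
\end{theorem}

\begin{proof}
Sufficiency holds on all moon polyominoes by~\cite{Ka}. Suppose that the
distributions agree. Consider the words in which two letters $i,j\in[k]$ appear
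twice and the other letters of $[k]$ appear once. If $i$ and $j$ are adjacent
in $\sigma$, say as $ij$, then replacing $ij$ by $ijij$ gives such a word with
exactly three occurrences. If they are not adjacent, a copy of $i$ and a copy
of $j$ are chosen independently, and the number of occurrences is 0, 1, 2 or 4.
So $\sigma$ and $\tau$ have the same adjacent pairs, and $\tau=\sigma^r$. Also
$L(\sigma)=L(\tau)$ by Theorem~\ref{ferrers}. A pattern and its reverse cannot
both be decomposable, so \eqref{decomp} gives
$\{\sigma,\tau\}=\{\iota_k,\delta_k\}$.

It remains to exclude $k\ge3$. Let $\F$ have $k+1$ rows of length $k+1$
followed by one row of length $k$, and take $\s=(2,1,\dots,1)$ and
$A=\emptyset$. The filling with word $(k+1)\,k\cdots2\,1\,1$ has $k+2$
occurrences of $\delta_k$. Now consider $\iota_k$. An occurrence that uses the
last row must have the letters $1\,2\cdots k$. If the last letter of a filling
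is 1, there are therefore at most $k+1$ occurrences. Otherwise the first $k+1$
rows use only $k$ columns and contain at most two occurrences, and at most two
more use the last row. Since $4\le k+1$, no filling has $k+2$ occurrences of
$\iota_k$.
\end{proof}

The second refinement keeps track of the major index, as Dokos, Dwyer, Johnson,
Sagan and Selsor~\cite{DDJSS} did for permutations. On rectangles the statistic
of~\cite{CPYY} is the usual major index of a word, the sum of the positions $p$
with $w_p>w_{p+1}$. For words no equivalence survives this refinement.

\begin{proposition}
If $\maj$ has the same distribution on $W_\s(\sigma)$ and $W_\s(\tau)$ for all
$\s$, then $\sigma=\tau$.
\end{proposition}

\begin{proof}
The hypothesis also gives equal distributions on the words that contain the
patterns. The content $(1,\dots,1)$ of length $k$ determines $\maj(\sigma)$.
Now let one letter $i$ appear twice. Each word containing $\sigma$ arises
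exactly once by inserting $i+\frac12$ into a gap of $\sigma$, other than the
gap just before $i$, and then rounding it down. The rounding does not change
the descents.

Inserting a new letter into the $k+1$ gaps raises the major index by
$0,1,\dots,k$ in some order; see \cite[Remark 4.7]{CPYY}. So the distribution
determines the increase $g(i)$ belonging to the omitted gap. If $i=\sigma_p$,
then
\[
g(i)=p+\#\{p'\ge p:\ \sigma_{p'}>\sigma_{p'+1}\}.
\]
Along $\sigma$, this quantity stays constant at a descent and grows by 1 at an
ascent. Hence $\sigma$ is recovered by listing the letters in increasing order
of $g$, with ties in decreasing order.
\end{proof}

\end{document}
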